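\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Theorem}[prop]{Theorem}
\newtheorem{Lemma}[prop]{Lemma}
\newtheorem{Corollary}[prop]{Corollary}
\newtheorem{Definition}[prop]{Definition}
\newtheorem*{MT}{Main Theorem}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ww}{\mathtt w}
\newcommand{\KK}{\mathsf K}

\title[Stability of smooth phases]{The smooth phases of domino shuffling are stable under non-integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With periodic edge weights, domino shuffling is a $(2+1)$-dimensional growth process that has stationary states with bounded fluctuations at finitely many ``smooth'' slopes. Chhita and Toninelli proved that its speed of growth is singular at these slopes. We show that these features do not depend on integrability. For every periodic weighting and every smooth slope, they survive all sufficiently small perturbations of the growth rule, including non-monotone, disordered and history-dependent ones. The interface stays flat forever, its speed is \emph{exactly} the unperturbed one, the speed function keeps its conical singularity, and droplets of size $r$ are erased in time $O(r)$. No low-noise assumption is made. The proof finds the velocity of a single step on a smooth phase and shows that a conservation law of the dimer model forces these velocities to satisfy Toom's erosion criterion.
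\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional interface that grows by local random rules is expected to be rough. Wolf \cite{Wolf} predicted how rough, in terms of the speed of growth $v(\rho)$ at slope $\rho$. Fluctuations should grow as a power of time if $\det D^2v>0$, and logarithmically in the Anisotropic KPZ (AKPZ) case $\det D^2v\le0$; see \cite{Ton}. This is a prediction of universality. However, the standard lattice examples of AKPZ growth are exactly solvable, and their analysis starts from formulas that an arbitrarily small change of the rules destroys.

The domino shuffling algorithm \cite{EKLP,Propp} is one of these examples, and it also displays a third kind of behavior. Chhita and Toninelli \cite{CT19,CT21} showed that, with periodic weights, it has \emph{smooth} slopes, where fluctuations are bounded in space and time and $Dv$ is discontinuous. There is good reason to suspect that this is an accident of integrability. Under reversible dynamics, a facet stays in place only because successive layers have exactly the same free energy. Under any bias, large islands grow, nucleation sets the facet in motion, and the facet is then expected to roughen.

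We prove that the smooth phases of the shuffling algorithm behave in the opposite way. Precise statements are Theorems \ref{th:step} and \ref{th:stab}.

\begin{MT}[Informal version]
Fix any periodic weights and any smooth slope $\rho$. Modify the shuffling algorithm in an arbitrary way on a sufficiently sparse random set of space-time points; for instance, change all creation probabilities by a small amount. Started from the smooth phase, the modified interface has uniformly bounded fluctuations and moves at speed exactly $v(\rho)$. A droplet of size $r$ disappears in time $O(r)$, and the speed at nearby slopes still has a conical singularity at $\rho$. If the modification is local, the process relaxes faster than any power of time to a smooth state with rapidly decaying correlations.
\end{MT}

The mechanism is as follows. A single step on the smooth phase, with normal $\nu$, travels at a deterministic speed $\varphi(\nu)$, and $\varphi$ describes the tangent cone of $v$ at $\rho$. The relation between $v$ and the Aztec diamond found in \cite{CT21} implies that $\varphi$ has mean zero along the corresponding hole of the amoeba. The singularity of $v$ says that $\varphi$ is not a mere translation. Together, these facts force \emph{both} islands and holes to be squeezed out at a linear rate, whatever their size. There is therefore no critical droplet, and a small bias cannot create one.

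The main difficulty is to control a single step, which moves through a fluctuating background and has no Markovian description of its own. We realize it inside a stationary state of slope very close to $\rho$. The basic tool is a bound on double-dimer paths (Proposition \ref{prop:path}) that needs no low-temperature expansion.

\subsection{Related works}
Rigorous results on AKPZ growth include \cite{BF,BT,CT19,CT21,Zhang} for lattice models and \cite{CET} for the continuum equation. In \emph{equilibrium}, the rough phase of dimers is known to survive small non-integrable interactions \cite{GMT}. We know of no earlier stability result for the shuffling dynamics.

That linear erosion protects a phase against noise is Toom's theorem \cite{Toom}; see also \cite{BrG}. Its relevance to irreversible systems and to kinetic roughening was pointed out in the physics literature \cite{BeG,GMSB}. Toom's theorem concerns perturbations of \emph{deterministic} rules with two states. Random rules are harder \cite{SST,CL}, and with more than two levels erosion alone does not imply stability \cite{GT}. Our model is random and has infinitely many levels.

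We use several known ideas. The decomposition of errors into islands is due to G\'acs, and we use it in the form given in \cite{DRS}. Harmonicity of $v$ on the spectral curve was observed in \cite{BT,CT19,CT21}. Switching of double-dimer loops is classical \cite{KOS,She}, and monotonicity of the shuffling algorithm appears in \cite{Zhang}.

\medskip
Section \ref{sec:model} contains the model and the results. Section \ref{sec:cone} describes $v$ near a smooth slope, and Section \ref{sec:paths} gives the equilibrium estimates. The motion of a step is determined in Section \ref{sec:step}, and stability is proved in Section \ref{sec:stab}.

\section{Model and results}\label{sec:model}

We write $O(r^{-\infty})$ for a quantity that is $O(r^{-K})$ for every $K$.

\subsection{Shuffling algorithm and height function}
We follow the conventions of \cite{CT21}. The vertices of the square lattice are colored black and white, and the colors are exchanged at each time step. A face is \emph{even} when its bottom-left vertex is white. The height function of a perfect matching $\eta$ increases by $\one_{e\in\eta}-1/4$ when an edge $e$ is crossed with its white end on the right.

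The positive edge weights $\ww=\ww_0$ have period $2n$ in both directions. \emph{Lengths are measured in units of $2n$ lattice spacings}, so that the period lattice is $\ZZ^2$. Faces are identified with their centers, and the face $0$ is even at even times. We write $\int_Su=(2n)^{-2}\sum_{x\in S}u(x)$.

Let $x$ be even at time $k$, and let $a_1,\dots,a_4$ be the $\ww_k$-weights of its edges, clockwise from the top. Their $\ww_{k+1}$-weights are $(a_3,a_4,a_1,a_2)/(a_1a_3+a_2a_4)$. This operation is an involution, so $\ww_k$ is defined for all $k\in\ZZ$. Put $q_k(x)=a_1a_3/(a_1a_3+a_2a_4)$, and let $U_k(x)$ be independent uniform variables on $[0,1]$. One step $\Phi_k$ of the algorithm leaves the heights of odd faces unchanged. At an even face $x$, whose neighbors have heights $h_N,h_E,h_S,h_W$, it sets
\begin{equation}\label{eq:rule}
\Phi_kh(x)=\begin{cases}
\min(h_N+\frac34,h_S+\frac34,h_E+\frac14,h_W+\frac14)&\text{if }U_k(x)\le q_k(x),\\[2pt]
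\max(h_N-\frac14,h_S-\frac14,h_E-\frac34,h_W-\frac34)&\text{otherwise.}
\end{cases}
\end{equation}
Inspection of the seven local configurations shows that this is the usual deletion, sliding and creation of dimers. The two expressions differ only if $x$ carries no dimer, and then they differ by one.

If $h_0(0)\in\ZZ$, the height $h_k(x)$ lies in a coset of $\ZZ$ determined by $(k,x)$. A \emph{profile} is any function with values in these cosets. It need not come from a matching. Formula \eqref{eq:rule} makes sense for all profiles. Set $\Phi_{k,L}=\Phi_{k+L-1}\circ\dots\circ\Phi_k$. For $j\in\ZZ$,
\begin{equation}\label{eq:mono}
h\le h'+j\text{ on the ball }B(x,L)\quad\Longrightarrow\quad\Phi_{k,L}h(x)\le\Phi_{k,L}h'(x)+j .
\end{equation}

\subsection{Periodic weights}\label{sec:periodic}
Let $P$ be the characteristic polynomial and $\sigma$ the surface tension \cite{KOS}. Each slope $\rho'$ in the interior of the Newton polygon has an ergodic Gibbs measure $\pi_{\rho',\ww}$, which is either rough ($\rho'\in\mathcal R$) or smooth ($\rho'\in\mathcal S$). For generic weights $|\mathcal S|=2n(n-1)+1$. We need two results from the literature.

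\begin{enumerate}
\item[(A)] (\cite[Prop.~2.2 and proof of Lemma~4.4]{CT21}, \cite{GK}.) The map $\Phi_k$ sends $\pi_{\rho',\ww_k}$ to $\pi_{\rho',\ww_{k+1}}$. The polynomial $P$ changes only by a constant factor, and the gauge classes of the $\ww_k$ stay in a compact set. We denote by $\mathcal W$ the closure of $\{\ww_{2j}\}_{j\in\ZZ}$.
\item[(B)] (\cite[Th.~2.3 and Sec.~4]{CT21}.) Starting from $\pi_{\rho',\ww}$, the quantity $k^{-1}\EE[h_k(x)-h_0(x)]$ converges to a speed $v(\rho')$. It is determined by $\sigma$ modulo constants, hence is the same for all $\ww\in\mathcal W$. On $\mathcal R$, the function $v$ is smooth and $\det D^2v<0$. Let $\psi$ be the limit shape of the Aztec diamond, which minimizes $\int_Q\sigma(\nabla\psi)$ on a square $Q$ with given boundary values. For $\rho'\in\mathcal R$, the point $-Dv(\rho')$ is interior to $Q$, $\psi$ is smooth near it, and $\nabla\psi(-Dv(\rho'))=\rho'$.
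\end{enumerate}

From now on $\rho\in\mathcal S$ is fixed. The height function under $\pi_{\rho,\ww}$ has a canonical additive constant (Corollary \ref{cor:gas}). This gives a process $(g_k)_{k\in\ZZ}$ with $g_{k+1}=\Phi_kg_k$, whose matching at time $k$ has law $\pi_{\rho,\ww_k}$. Its mean $m_k=\EE g_k$ satisfies
\[
m_k(x)=m_k(0)+\rho\cdot x+O(1),\qquad m_k(0)/k\to v(\rho),
\]
and $g_k(x)-m_k(x)$ has exponential tails, uniformly in $k$ and $x$. A \emph{gas sample} at time $k$ is a profile with the law of $g_k$.

\subsection{Perturbed dynamics}
Attach to each space-time site $(k,x)$ a noise variable, independently for different sites. It determines $U_k(x)$ and whether $(k,x)$ belongs to a set $\mathcal E$ of \emph{errors}. The profile $g_k$ is independent of the noise at times $\ge k$. We assume that $\PP((k,x)\in\mathcal E)\le\epsilon$ for all $(k,x)$.

\begin{Definition}
A \emph{perturbed process} is any sequence of profiles such that
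\[
|h_{k+1}(x)-\Phi_kh_k(x)|\le\one_{(k,x)\in\mathcal E}.
\]
The perturbation is \emph{local, with range $R\ge1$,} if $h_{k+1}(x)$ is a function of $k$, $x$, the noise at $(k,x)$ and the restriction of $h_k$ to $B(x,R)$.
\end{Definition}

For example, change each creation probability by at most $\epsilon/2$, in a way that may depend on position, time, frozen disorder and the whole past. This is a perturbed process, with $\mathcal E=\{|U_k(x)-q_k(x)|\le\epsilon/2\}$. Another example is obtained by adding rare depositions or evaporations.

\subsection{Statement of Main theorem}
The first result concerns the unperturbed dynamics. Below, $\nu$ always denotes a unit vector.

\begin{Theorem}\label{th:step}
There are a continuous function $\varphi$ on the unit circle and $\kappa>0$ with the following properties.
\begin{enumerate}[(a)]
\item $v(\rho+p)=v(\rho)+|p|\,\varphi(p/|p|)+o(|p|)$ as $p\to0$.
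\item For every $y\in\RR^2$,
\begin{equation}\label{eq:toom}
\min_\nu\,(\varphi(\nu)+\nu\cdot y)\le-\kappa,\qquad\max_\nu\,(\varphi(\nu)+\nu\cdot y)\ge\kappa .
\end{equation}
\item Let $\delta>0$, and let $k$ and $L$ be even. Uniformly in $k$ and in the face $x$, with probability $1-O(L^{-\infty})$, for all $\nu$,
\begin{equation}\label{eq:sharp}
\begin{split}
\Phi_{k,L}\big(g_k+\one_{\{y:\,\nu\cdot(y-x)\ge(\varphi(\nu)+\delta)L\}}\big)(x)&=g_{k+L}(x),\\
\Phi_{k,L}\big(g_k+\one_{\{y:\,\nu\cdot(y-x)\ge(\varphi(\nu)-\delta)L\}}\big)(x)&=g_{k+L}(x)+1 .
\end{split}
\end{equation}
\end{enumerate}
\end{Theorem}

Thus a step advances towards its lower side at speed $\varphi(\nu)$, and away from the step the configuration is exactly that of the smooth phase. Our main result is the following.

\begin{Theorem}\label{th:stab}
For every $\delta>0$ and $R\ge1$ there are $\epsilon_0,p_0,C>0$ such that the following holds when $\epsilon\le\epsilon_0$. Define $h^\pm$ by $h_0^\pm=g_0$ and $h^\pm_{k+1}(x)=\Phi_kh_k^\pm(x)\pm\one_{(k,x)\in\mathcal E}$.
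\begin{enumerate}[(i)]
\item \emph{(Flatness.)} Every perturbed process with $h_0=g_0$, including $g$ itself, lies between $h^-$ and $h^+$. Uniformly in $k\ge0$ and $x$,
\[
\PP(h_k^+(x)\ne h_k^-(x))\le\delta,\qquad\PP(h_k^+(x)-h_k^-(x)\ge r)=O(r^{-\infty}).
\]
\item \emph{(Erosion.)} With probability $1-O(r^{-\infty})$, every perturbed process with $|h_0-g_0|\le r\one_{B(0,r)}$ satisfies $h_k^-\le h_k\le h_k^+$ for all $k\ge Cr$.
\item \emph{(Speed.)} Almost surely, every perturbed process such that $h_0(x)=(\rho+p)\cdot x+o(|x|)$, with $|p|\le p_0$, satisfies
\[
\limsup_{k\to\infty}\Big|\frac{h_k(0)}k-v(\rho)-|p|\,\varphi(p/|p|)\Big|\le\delta|p| .
\]
In particular, $h_k(0)/k\to v(\rho)$ when $p=0$.
\item \emph{(Relaxation.)} Let the perturbation be local with range $R$, and let $h^{[s]}$ be the process started from $g_s$ at time $s$. As $s\to-\infty$, $h^{[s]}$ converges almost surely to a perturbed process $h^\infty$, and
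\[
\PP(h_k^{[s]}(x)\ne h_k^\infty(x))=O((k-s)^{-\infty}).
\]
The bounds in (i) hold for $|h^\infty-g|$. The values of $h^\infty$ at two sites at space-time distance $r$ are independent up to an error $O(r^{-\infty})$ in total variation.
\end{enumerate}
\end{Theorem}

We add some comments.
\begin{itemize}
\item By (i), all moments of $h_k(x)-m_k(x)$ are bounded for all time. Even if every creation is biased upwards, the speed does not change at all.
\item Take $\delta<\kappa$. By (iii) and \eqref{eq:toom}, the graph of the perturbed speed, whenever that speed exists, crosses every plane through $(\rho,v(\rho))$ at a linear rate, in both directions. The singularity found in \cite{CT21} is therefore a robust feature.
\item Part (ii) is new also for $\epsilon=0$, where it says that $h_k=g_k$ everywhere for $k\ge Cr$.
\item The result is not perturbative in the weights. For the two-periodic weights of \cite{CT19}, the creation probabilities are $1/2$, $1/(1+a^2)$ and $a^2/(1+a^2)$, and $\rho=0$ is smooth for every $a\ne1$. So stable flat phases exist when all the coins are arbitrarily close to fair.
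\item The constant $\epsilon_0$ depends on the weights and is not explicit. We prove nothing about fluctuations of perturbed processes at \emph{rough} slopes, where Wolf's prediction remains open.
\end{itemize}

\section{The speed of growth near a smooth slope}\label{sec:cone}

This section proves parts (a) and (b) of Theorem \ref{th:step}. All constants are uniform over $\ww\in\mathcal W$. We write $x\wedge y=x_1y_2-x_2y_1$ and $\nu^\perp=(-\nu_2,\nu_1)$, so that $\nu\wedge s=\nu^\perp\cdot s$.

\subsection{The spectral curve}
We recall some facts from \cite{KOS}. Order the variables of $P(z_1,z_2)$ so that $z_j$ records the height change in direction $j$. Let $\mathsf R$ be the Ronkin function of $P$, which is the Legendre transform of $\sigma$. For $B\in\RR^2$, give the edge $e$ with black end $b$ and white end $w$ the weight
\[
\ww^B(e)=\ww(e)\,e^{B\wedge(b-w)} .
\]
Suppose that $\rho'=\nabla\mathsf R(B)$ is interior to the Newton polygon. Then the dimer measures with weights $\ww^B$ on the $N\times N$ torus converge to $\pi_{\rho',\ww}$. This measure gives the edges $b_1w_1,\dots,b_rw_r$ probability $\prod_i\KK(w_i,b_i)\det[G_B(b_i,w_j)]$. Here $\KK$ is the Kasteleyn matrix of $\ww$, and $G_B$ is the two-sided inverse of $\KK$ given by
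\begin{equation}\label{eq:G}
G_B(b+s,w)=\frac1{(2\pi i)^2}\iint_{|z_j|=e^{B_j}}\frac{Q_{bw}(z)}{P(z)}\,z_1^{s_2}z_2^{-s_1}\frac{dz_1dz_2}{z_1z_2}.
\end{equation}
In this formula $b,w$ lie in the fundamental domain, $s\in\ZZ^2$, and the Laurent polynomials $Q_{bw}$ are cofactors.

The set $\mathcal O=\{B:\nabla\mathsf R(B)=\rho\}$ is the closure of a hole of the amoeba. It is compact and convex, with non-empty interior. In that interior $G_B$ does not depend on $B$, and we call it $G$. The curve $P=0$ is a Harnack curve, and $\partial\mathcal O$ is the image of a smooth real oval. Each point just outside $\mathcal O$ has two conjugate preimages $z,\bar z$ on the curve. There $\nabla\mathsf R=\pm\pi^{-1}(\arg z_2,-\arg z_1)$ up to an additive constant.

Let $\gamma(\theta)$ parametrize $\partial\mathcal O$ counterclockwise by arclength, and let $\nu(\theta)$ be the outer normal, so that $\gamma'=\nu^\perp$. The map $\theta\mapsto\nu(\theta)$ is a homeomorphism, because an analytic closed convex curve is strictly convex. Extend $\gamma$ holomorphically to $\zeta=\theta+i\tau$ with $|\tau|$ small. Then $z(\zeta)=(\pm e^{\gamma_1(\zeta)},\pm e^{\gamma_2(\zeta)})$, with fixed signs, parametrizes the spectral curve near the oval. For $\tau>0$, the point $B_\zeta=\Re\gamma(\zeta)$ corresponds to the rough slope $\rho+p_\zeta$, where
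\begin{equation}\label{eq:p}
p_\zeta=\frac1\pi\big(\Im\gamma_2(\zeta),-\Im\gamma_1(\zeta)\big)=\frac\tau\pi\nu(\theta)+O(\tau^3).
\end{equation}
The sign is fixed by the convexity of $\mathsf R$. The map $\zeta\mapsto p_\zeta$ is a diffeomorphism from the annulus $\{0<\tau<\tau_0\}$, with $\theta$ periodic, onto a punctured neighborhood of $0$.

Move the torus in \eqref{eq:G} from the interior of $\mathcal O$ to $\gamma(\theta)$, and then along $B_{\theta+i\tau'}$ for $0\le\tau'\le\tau$. It crosses the spectral curve exactly along the arc from $z(\bar\zeta)$ to $z(\zeta)$. The residue theorem gives the standard formula (cf.\ \cite{BCT})
\begin{equation}\label{eq:arc}
(G_{B_\zeta}-G)(b+s,w)=\pm\frac1{2\pi i}\int_{z(\bar\zeta)}^{z(\zeta)}Q_{bw}(z)\,z_1^{s_2}z_2^{-s_1}\frac{dz_1}{z_1z_2\,\partial_2P},
\end{equation}
with a holomorphic integrand. In particular,
\begin{equation}\label{eq:Psi}
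|(G_{B_\zeta}-G)(b,w)|\le C\tau\,e^{\gamma(\theta)\wedge(b-w)}\qquad\text{if }\tau|b-w|\le1 .
\end{equation}
Edge probabilities at slopes $\rho+p_\zeta$ and $\rho$ thus differ by $O(\tau)$. By periodicity, the mean height increments between any faces $x,y$ differ by
\begin{equation}\label{eq:meaninc}
p_\zeta\cdot(y-x)+O(\tau).
\end{equation}

Let $A(\ww,\rho')=\EE[h_2(0)-h_0(0)]$ for the process started from $\pi_{\rho',\ww}$. This is the expectation of a function of the four edges around the face $0$. Hence \eqref{eq:arc} gives, uniformly in $\ww$ and $\theta$,
\begin{equation}\label{eq:A}
A(\ww,\rho+p_\zeta)=A(\ww,\rho)+\tau A_1(\ww,\theta)+O(\tau^2),
\end{equation}
with $A_1$ continuous. Since $2v$ is a time average of $A$, the speed $v$ is continuous at $\rho$.

\subsection{The tangent cone}
\begin{prop}\label{prop:F}
There is a function $F$, holomorphic near the real axis, real on it and \emph{periodic} in $\theta$, such that
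\[
v(\rho+p_\zeta)-v(\rho)=\pi^{-1}\Im F(\zeta)\qquad(\tau>0).
\]
\end{prop}

\begin{proof}
On the annulus put $x(\zeta)=-Dv(\rho+p_\zeta)$, and consider the form $\omega=-x\wedge d\gamma$, which is of type $(1,0)$. By \eqref{eq:p}, $\Im\omega=\pi\,dv$ is exact. We claim that $\Re\omega=-x\wedge dB_\zeta$ is exact too.

Let $\Gamma$ be a smooth simple closed curve in the annulus. By (B), $x$ is an embedding, so $x(\Gamma)$ is a Jordan curve in $Q$, and $B_\zeta=\nabla\sigma(\nabla\psi(x(\zeta)))$. Integration by parts gives $\oint_\Gamma x\wedge dB=\oint_\Gamma B\wedge dx$. Up to sign, this is the flux of $\nabla\sigma(\nabla\psi)$ through $x(\Gamma)$. Add to $\psi$ a small multiple of a function equal to $1$ inside $x(\Gamma)$ and to $0$ outside, except in a thin collar of the curve. The gradient changes only in the collar, where everything is smooth. Since $\psi$ is a minimizer, the first variation vanishes. Shrinking the collar shows that the flux is zero.

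Hence $\omega=dF$, with $F$ holomorphic and single-valued on the annulus. We normalize it by $\Im F=\pi(v(\rho+p_\zeta)-v(\rho))$. This tends to $0$ as $\tau\to0$, so $F$ extends by Schwarz reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:step}(a),(b)]
Set $\varphi(\nu(\theta))=F'(\theta)$. Part (a) follows from Proposition \ref{prop:F} and \eqref{eq:p}. For $y\in\RR^2$, the function $\varphi(\nu(\theta))+\nu(\theta)\cdot y$ is the derivative of the periodic function $F+y\wedge\gamma$, so it has mean zero. If it vanished identically, $F+y\wedge\gamma$ would be constant, and $v$ would be affine near $\rho$. This contradicts $\det D^2v<0$. So the minimum in \eqref{eq:toom} is negative and the maximum is positive. Both are continuous in $y$ and diverge as $|y|\to\infty$, which gives $\kappa$.
\end{proof}

The weights are not periodic in time, so we also need a uniform finite-time version of (a).

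\begin{Lemma}\label{lem:unif}
Fix $\theta$, and let $k$ and $L$ be even. The means of $h_{k+L}(x)-h_k(x)$ at slopes $\rho+p_\zeta$ and $\rho$ differ by $\frac\tau\pi L\,(\varphi(\nu(\theta))+o(1))$ as $L\to\infty$ and $\tau\to0$, uniformly in $k$ and $x$.
\end{Lemma}

\begin{proof}
By \eqref{eq:meaninc}, replacing $x$ by $0$ costs $O(\tau)$. By (B), every probability measure on $\mathcal W$ that is invariant under $\ww_0\mapsto\ww_2$ gives $A(\cdot,\rho')$ the mean $2v(\rho')$. By \eqref{eq:A} and part (a), it gives $A_1(\cdot,\theta)$ the mean $2\varphi/\pi$. Limit points of empirical measures along long orbit segments are invariant, and $\mathcal W$ is compact. So the Birkhoff averages of $A_1(\cdot,\theta)$ converge uniformly to $2\varphi/\pi$. Now sum \eqref{eq:A} along the orbit.
\end{proof}

\section{Double-dimer paths}\label{sec:paths}

Given two matchings $\eta,\eta'$, orient the edges of $\eta\setminus\eta'$ from white to black and those of $\eta'\setminus\eta$ from black to white. They form disjoint oriented loops and infinite paths. The difference of the height functions jumps by one across each of these curves, and is larger on the right.

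To \emph{switch} a loop is to exchange its edges between $\eta$ and $\eta'$. Suppose that $\eta,\eta'$ are independent and satisfy the DLR property in some region, for the same weights. Then switching finitely many loops in that region, selected without looking at their orientations, preserves the joint law. In particular, the orientations of these loops are independent fair signs given everything else.

\begin{prop}\label{prop:path}
Let $\eta\sim\pi_{\nabla\mathsf R(B'),\ww}$ and $\eta'\sim\pi_{\rho,\ww}$ be independent, with $B'$ in a small neighborhood of $\mathcal O$. Put
\[
J(s)=\max_{B\in\mathcal O}\,(B-B')\wedge s .
\]
The probability that a given square of side $M\ge1$ contains an oriented segment of a curve whose displacement $s$ has $J(s)\ge t$ is at most $CM^4e^{-t/(8n^2)}$.
\end{prop}

The proof is at the end of the section. We first draw two consequences.

\subsection{The smooth phase}
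\begin{Corollary}\label{cor:gas}
For two independent samples of $\pi_{\rho,\ww}$ all curves are loops. The probability that a loop of diameter at least $r$ surrounds a given face is at most $Ce^{-cr}$. The height function $g$ can be normalized so that:
\begin{enumerate}[(i)]
\item $g(0)\in\ZZ$, and $g-\EE g$ is a periodic random field with exponential tails and spatial average zero;
\item for independent copies, $g-g'$ is the signed sum of the indicators of the interiors of the loops;
\item if $A,A'$ are finite sets of faces at distance $r$, the law of $(g|_A,g|_{A'})$ is within $C|A'|e^{-cr}$ of the product of its marginals in total variation.
\end{enumerate}
\end{Corollary}

\begin{proof}
Take $B'$ interior to $\mathcal O$. Then $J(s)\ge c|s|$, and the first two claims follow from Proposition \ref{prop:path} by a union bound.

Let $u$ be the signed sum of indicators. It is periodic in law, centered and has exponential tails. Since $\pi_{\rho,\ww}$ is mixing, the ergodic theorem shows that $u$ and $\EE[u\mid\eta]$ have spatial average zero. Let $m$ be a deterministic function whose gradient is the mean height gradient, and put $g=m+\EE[u\mid\eta]$. This is a height function for $\eta$. The function $g-g'-u$ is constant and has spatial average zero, which proves (ii). So $g(0)-g'(0)\in\ZZ$, and $g(0)$ is deterministic modulo one. Adjusting the constant in $m$ gives (i).

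For (iii), switch all loops that surround a face of $A'$. The resulting sample equals $g'$ on $A'$. It equals $g$ on $A$ unless some loop surrounds faces of both sets.
\end{proof}

The normalization is characterized by (i), so it is not affected by changing finitely many edges. It is also preserved by the dynamics, since $\Phi_{0,2}g$ is a local periodic function of $g$ and of independent variables. Together with (A) and Kolmogorov's extension theorem, this yields the process $(g_k)$ of Section \ref{sec:periodic}.

\subsection{Slopes close to the smooth slope}\label{sec:vicinal}
Fix $\theta$, $\nu=\nu(\theta)$ and $K\ge5$. For large $L$, set
\[
M=L^{5/4},\qquad d=L^{3/4},\qquad\ell=L^{1/8},\qquad\tau=L^{-K},
\]
and $W_j=\{x:|\nu\cdot x|\le jM,\ |\nu^\perp\cdot x|\le jM\}$. An event is \emph{negligible} if it has probability $O(L^{-\infty})$.

Let $V$ be a height function with law $\pi_{\rho+p_\zeta,\ww}$, independent of a gas sample $g$. A loop is \emph{small} if its diameter is at most $\ell$. The \emph{level function} $\lambda$ of the pair is $V-g$ minus the contributions of the small loops. Small loops have fair orientations, so \eqref{eq:p} and \eqref{eq:meaninc} give, for $x,y\in W_9$,
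\begin{equation}\label{eq:meanlam}
\EE[\lambda(y)-\lambda(x)]=\frac\tau\pi\,\nu\cdot(y-x)+O(\tau).
\end{equation}

\begin{prop}\label{prop:vicinal}
\begin{enumerate}[(i)]
\item Outside a negligible event, $\lambda(y)\ge\lambda(x)$ for all $x,y\in W_8$ with $\nu\cdot(y-x)\ge d$.
\item There is an event $\mathcal G$, with $\PP(\mathcal G^c)\le C\tau^2M^2$, on which for some $j\in\ZZ$ and $a\in\RR\cup\{\infty\}$
\[
\one_{\nu\cdot x\ge a+d}\le\lambda(x)-j\le\one_{\nu\cdot x\ge a-d}\qquad(x\in W_5).
\]
\item For every interval $I\subset[-4M,4M]$, $\PP(\mathcal G,\,a\in I)=\frac\tau\pi(|I|+O(d))$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The hole contains a disc, of some radius $c_0$, tangent to $\partial\mathcal O$ at $\gamma(\theta)$. Also $B_\zeta=\gamma(\theta)+O(\tau)$. Hence, for $|s|\le CM$,
\[
J(s)\ge c_0(|s|-\nu^\perp\cdot s)-C .
\]
By Proposition \ref{prop:path}, outside a negligible event every oriented segment in $W_9$ satisfies $|s|-\nu^\perp\cdot s\le\ell$. Applying this to the two halves of a loop shows that all loops in $W_9$ are small. It also gives $\nu^\perp\cdot s\ge-\ell$ and $|\nu\cdot s|\le C\sqrt{M\ell}=o(d)$.

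Consider a curve that is not a small loop and meets $W_8$. Each maximal arc of it in $W_9$ that meets $W_8$ therefore crosses $W_9$ in the direction $\nu^\perp$, within a strip of width $d/2$. On $W_8$, the function $\lambda$ jumps only across such arcs, and is larger on the side towards which $\nu$ points. This proves (i).

(ii) Let $\Gamma_1$ be a dual path along the side $\nu^\perp\cdot x=7M$ of $W_7$. Let $\Gamma_2$ be a dual path from $-6M\nu$ to $6M\nu$. Both are straight up to $O(1)$ and run in the direction $\nu$. Let $D_i$ and $N_i$ be the increments of $V-g$ and of $\lambda$ along $\Gamma_i$. No small loop meets both paths, so $\EE D_i=\EE N_i=O(\tau M)$ and $\EE[D_1D_2]=\EE[N_1N_2]$. We claim that
\begin{equation}\label{eq:N1N2}
\EE[N_1N_2]\le\EE N_2+C\tau^2M^2 .
\end{equation}

If $B$ is inside $\mathcal O$, at distance at least $1/M$ from $\partial\mathcal O$, then $|P|\ge cM^{-C}$ on the torus in \eqref{eq:G}, by the \L ojasiewicz inequality. Optimizing over such $B$ in the tangent disc gives, for $|b-w|\le CM$,
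\begin{equation}\label{eq:Gdecay}
|G(b,w)|\le CM^Ce^{\gamma(\theta)\wedge(b-w)}e^{-c_0(|w-b|-\nu^\perp\cdot(w-b))}.
\end{equation}
Let $e=bw$ be crossed by $\Gamma_1$ and $e'=b'w'$ by $\Gamma_2$, and write $\Psi=G_{B_\zeta}-G$. The covariance of these two edges under the law of $V$ is
\[
-\KK(w,b)\KK(w',b')\,(G+\Psi)(b,w')\,(G+\Psi)(b',w).
\]
In the product, the factors $e^{\gamma(\theta)\wedge\,\cdot}$ in \eqref{eq:Psi} and \eqref{eq:Gdecay} cancel up to a constant. All terms containing $G(b,w')$ are exponentially small in $M$, and so is the covariance under the law of $g$. The term $\Psi\Psi$ is $O(\tau^2)$. It remains to sum the term $G(b',w)\Psi(b,w')$, with the signs that define height increments.

For fixed $e'$, consider the flow $G(b',w)\KK(w,b)\Psi(b,w')$ from $w$ to $b$. Since $\KK\Psi=0$ and $G\KK=I$, it is divergence free except at $b'$. Its flux through $\partial W_7$ is therefore $\pm\Psi(b',w')$, with a fixed sign. By \eqref{eq:Gdecay}, the three sides other than $\Gamma_1$ contribute an exponentially small amount. Finally, $\KK(w',b')\Psi(b',w')$ is the difference between the probabilities of $e'$ under the two measures. Summing over $e'$ gives
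\[
\mathrm{Cov}(D_1,D_2)=\pm\EE D_2+O(\tau^2M^2).
\]
As $\EE D_2=\EE N_2>0$ by \eqref{eq:meanlam}, we obtain \eqref{eq:N1N2}.

On the event in the proof of (i), $N_i$ counts the arcs that separate the endpoints of $\Gamma_i$, and $N_1\ge N_2\ge0$. Moreover, $|N_i|\le CM$ always. By \eqref{eq:N1N2}, $\EE[N_2(N_1-1)]\le C\tau^2M^2$, and so $\PP(N_2\ge2)\le C\tau^2M^2$. Let $\mathcal G$ be the intersection of the event in the proof of (i) with $\{N_2\le1\}$. If $N_2=1$, take $a=\nu\cdot x$ for a point $x$ of the arc. If $N_2=0$, take $a=\infty$.

(iii) Apply \eqref{eq:meanlam} to the endpoints of $I\nu$, moved outwards and then inwards by $2d$. The event $\mathcal G^c$ contributes $O(\tau^2M^3)=O(\tau)$.
\end{proof}

\subsection{Proof of the path estimate}
The key input is a bound on monomer partition functions that holds for all periodic weights. On the $N\times N$ torus, let $Z$ be the partition function, and let $Z(b,w)$ be the partition function with $b$ and $w$ removed. No signs are involved.

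\begin{Lemma}\label{lem:monomer}
For any positive periodic weights $\ww$, any edge $e=bw$ and any $s,s'\in\ZZ^2$, we have $\ww(e)Z(b+s,w+s')\le2Z$.
\end{Lemma}

\begin{proof}
Put $y(s)=\ww(e)Z(b,w+s)/(2Z)$, so that $y(0)\le1/2$. We claim that
\[
y(s)y(s')\le y(s+s').
\]
We may assume that $s$ and $s'$ are non-zero modulo $N$. Superpose a matching that misses $b,w+s$ and one that misses $b+s,w+s+s'$. The alternating path starting at $w+s+s'$ ends at $b+s$ or at $w+s$. Exchange its edges between the two matchings.

In the first case, the second matching becomes perfect and the first misses all four vertices. We add $e+s$ to the first. In the second case, the first matching misses $b,w+s+s'$ and the second misses the ends of $e+s$. We add $e+s$ to the second. Each case is injective and multiplies the weight by $\ww(e)$. Thus
\[
\ww(e)\,Z(b,w+s)\,Z(b+s,w+s+s')\le2\,Z(b,w+s+s')\,Z,
\]
which is the claim. It follows that $y(s)^N\le y(Ns)=y(0)\le1$. Translation invariance concludes the proof.
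\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Let $e=bw$ and $s\in\ZZ^2\setminus\{0\}$. Consider the event that a segment in the square starts with $e\in\eta$ and ends with $e+s$. We show that its probability is at most $4e^{-J(s)}$.

The event is local, so we may work on a large torus. There $\eta$ has weights $\ww^{B'}$ and $\eta'$ has weights $\ww^B$, where $B$ is any interior point of $\mathcal O$. Delete $e$ and $e+s$ from $\eta$, and exchange the edges of the part of the segment that goes from $b$ to $w+s$. Now $\eta$ misses $w,b+s$ and $\eta'$ misses $b,w+s$. The operation is injective, since the exchanged part is the alternating path starting at $b$. That part has displacement $s-(b-w)$. So the old weight is the new one multiplied by
\[
\ww^{B'}(e)^2e^{(B'-B)\wedge(s-(b-w))}=\ww^{B'}(e)\,\ww^B(e)\,e^{(B'-B)\wedge s}.
\]
Lemma \ref{lem:monomer}, applied to both weightings, bounds the probability by $4e^{(B'-B)\wedge s}$. Now optimize over $B$.

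Take an arbitrary segment. Go from its first $\eta$-edge to the last translate of this edge along the segment, move on to the next $\eta$-edge, and repeat. There are $8n^2$ edges modulo translation. So the segment splits into at most $8n^2$ pieces of the above type and a bounded number of other edges. Since $J$ is subadditive, $J(s)\ge t$ forces one piece to have $J\ge(t-C)/(8n^2)$. There are $O(M^4)$ choices for its first and last edges.
\end{proof}

\section{Motion of a single step}\label{sec:step}

We now prove Theorem \ref{th:step}(c). By \eqref{eq:mono} and the continuity of $\varphi$, it suffices to treat a finite net of directions, with $\delta/3$ in place of $\delta$. So fix $\nu=\nu(\theta)$ and write $\varphi=\varphi(\nu)$. All estimates are uniform on $\mathcal W$, and we may take $k=0$. We keep the notation of Section \ref{sec:vicinal}, put $S=W_1$, and define
\[
u^a_0=\one_{\nu\cdot x\ge a},\qquad u^a_L=\Phi_{0,L}(g_0+u_0^a)-g_L .
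\]
By \eqref{eq:mono}, $u_L^a$ takes values in $\{0,1\}$, decreases with $a$, and equals $u_0^a$ where $|\nu\cdot x-a|>L$. We use two lemmas, proved at the end of the section.

\begin{Lemma}\label{lem:conc}
There is a deterministic $X$, with $|X|\le L+o(L)$, such that outside a negligible event
\[
\int_S(u_L^a-u_0^a)=2M(X+o(L))\qquad\text{for all }|a|\le M-2L .
\]
\end{Lemma}

\begin{Lemma}\label{lem:DLR}
If the law of a height function $h$ has the DLR property for $\ww_0$ in $W_3$, and $h$ is independent of the noise at times $\ge0$, then $\Phi_{0,L}h$ has the DLR property for $\ww_L$ in $W_2$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{th:step}(c)]
\emph{Step 1: a coupling.} Let $V$ and $\lambda$ be as in Section \ref{sec:vicinal}, with $g=g_0$. Let $x_\pm$ be faces nearest to $4M\nu^\perp\pm2d\nu$, and fix the additive constant of $V$ by $\lambda(x_-)=0$. Let $V_0$ be obtained from $V$ by switching all small loops contained in $W_3$. Given both configurations outside $W_3$, the height functions $V_0$ and $V$ have the same law. Put
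\[
V_L=\Phi_{0,L}V_0,\qquad u_0=V_0-g_0,\qquad u_L=V_L-g_L .
\]
We have $u_0=\lambda$ on $W_2$. On the event $\mathcal G$ of Proposition \ref{prop:vicinal}, \eqref{eq:mono} gives
\begin{equation}\label{eq:sandwich}
u_t^{a+d}\le u_t-j\le u_t^{a-d}\quad\text{on }S,\qquad t\in\{0,L\}.
\end{equation}

\emph{Step 2: the mean displacement.} By Lemma \ref{lem:unif},
\[
\EE\int_S(u_L-u_0)=4M^2\,\frac\tau\pi\,L(\varphi+o(1)).
\]
We compute this expectation a second time, using \eqref{eq:sandwich}. On $\mathcal G$, and outside a negligible event, the integral equals $2M(X+o(L))$ if $|a|\le M-3L$. It vanishes if $|a|\ge M+3L$, and is $O(LM)$ otherwise. The event $\mathcal G^c$ contributes $O(\tau^2M^4L)$. By Proposition \ref{prop:vicinal}(iii), the expectation is $4M^2\frac\tau\pi(X+o(L))$. Therefore
\begin{equation}\label{eq:X}
X=\varphi L+o(L),
\end{equation}
and in particular $|\varphi|\le1$.

\emph{Step 3: locating the step at time $L$.} Let $\chi$ be the event $\{\lambda(x_+)>\lambda(x_-)\}$. It depends only on edges near the segment $[x_-,x_+]$, which is outside $W_3$. By \eqref{eq:meanlam}, $\PP(\chi)\ge\tau$. Write $\PP_\chi$ for the conditional law. Negligible events remain negligible under $\PP_\chi$, and $\PP_\chi(\mathcal G^c)\le C\tau M^2$. On $\mathcal G\cap\chi$ we have $j=0$ and $|a|\le4d$, so that
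\begin{equation}\label{eq:sandwich2}
u_t^{5d}\le u_t\le u_t^{-5d}\quad\text{on }S,\qquad t\in\{0,L\}.
\end{equation}

Let $g'$ be a gas sample at time $L$, independent of everything else, and let $\lambda'$ be the level function of $(V_L,g')$. By (A), Proposition \ref{prop:vicinal}(i) applies to $\lambda'$. The difference
\[
\lambda'-u_L=[\lambda'-(V_L-g')]+[g_L-g']
\]
consists of two signed sums of indicators of loop interiors. By Corollary \ref{cor:gas}, outside a negligible event all the relevant loops are small. Each sum then has $O(M^2)$ terms, of area $O(\ell^2)$ and with independent fair signs. By Hoeffding's inequality, for any fixed $S'\subset S$,
\begin{equation}\label{eq:vol}
\Big|\int_{S'}(\lambda'-u_L)\Big|\le M\ell^3=o(Md)
\end{equation}
outside a negligible event.

Work on $\mathcal G\cap\chi$. Apply \eqref{eq:vol} to the strips of width $d$ at $\nu\cdot x=-3L$ and at $\nu\cdot x=3L$, where $u_L$ equals $0$ and $1$ respectively. As $\lambda'$ is integer-valued, it is $\ge0$ somewhere in the first strip and $\le1$ somewhere in the second. By Proposition \ref{prop:vicinal}(i), $\lambda'\in\{0,1\}$ on $S'=S\cap\{|\nu\cdot x|\le2L\}$. By \eqref{eq:vol}, \eqref{eq:sandwich2}, Lemma \ref{lem:conc} and \eqref{eq:X},
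\[
\int_{S'}\lambda'=2M(2L+\varphi L+o(L)).
\]
Using Proposition \ref{prop:vicinal}(i) again, we conclude that on $S'$
\begin{equation}\label{eq:loc}
\lambda'(x)=\begin{cases}0&\text{if }\nu\cdot x\le-(\varphi+\delta/2)L,\\1&\text{if }\nu\cdot x\ge-(\varphi-\delta/2)L,\end{cases}
\end{equation}
except on an event of $\PP_\chi$-probability $O(\tau M^2)$.

\emph{Step 4: no discrepancy away from the step.} We may assume $\delta\le1/2$. Let $|x|\le2L$, and write
\[
\EE_\chi u_L(x)=\EE_\chi[V_L(x)-g'(x)]+m_L(x)-\EE_\chi g_L(x).
\]
Under $\PP_\chi$, the law of $V_0$ has the DLR property in $W_3$. By Lemma \ref{lem:DLR}, the small loops of $(V_L,g')$ around $x$ still have fair orientations. So the first term equals $\EE_\chi\lambda'(x)$.

The event $\chi$ depends on $V$, which is independent of $g_0$ as a matching, and on $g_0$ far from $W_2$. By Corollary \ref{cor:gas}(iii) and the tail bound on $g_L-m_L$, we get $\EE_\chi g_L(x)=m_L(x)+O(L^{-\infty})$.

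Height functions are Lipschitz and $\lambda(x_-)=0$, so $|u_L(x)|\le CM$ and $|\lambda'(x)|\le CM+|g_L(x)-g'(x)|$. Thus \eqref{eq:loc} gives $\EE_\chi u_L(x)=O(\tau M^3)$ when $\nu\cdot x\le-(\varphi+\delta/2)L$. By \eqref{eq:sandwich2}, the non-negative variable $u_L^{5d}(x)$ also has $\EE_\chi$-mean $O(\tau M^3)$. Corollary \ref{cor:gas}(iii) removes the conditioning:
\[
\PP(u_L^{5d}(x)\ne0)\le C\tau M^3=CL^{-K+15/4}.
\]
Every face has a translate $x$ by a period such that $|x|\le2L$ and $\nu\cdot x$ is within $O(1)$ below $-(\varphi+\delta/2)L$. For large $L$, the first half-plane in \eqref{eq:sharp} is then contained in $\{y:\nu\cdot y\ge5d\}$. Since $K$ is arbitrary, the first identity in \eqref{eq:sharp} follows. The second follows in the same way from $1-u_L\ge1-u_L^{-5d}\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $2MX=\EE\int_S(u_L^0-u_0^0)$. First take $a=\nu\cdot z$, with $z\in\ZZ^2$ within distance $1$ of the line $\RR\nu$. By periodicity, the mean of the integral is $2MX+O(L)$.

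The integrand is supported in a strip of width $2L$. Cut the strip into $O(L^{1/4})$ pieces of length $3L$, each of which contributes $O(L^2)$. Pieces of the same parity use disjoint noise variables, and they depend on $g_0$ in sets at mutual distance at least $L$. By Corollary \ref{cor:gas}(iii), they are independent up to $O(L^{-\infty})$ in total variation. By Hoeffding's inequality, a deviation larger than $ML^{15/16}$ is negligible.

Take a union bound over $z$. Other values of $a$ are handled by monotonicity, at a cost $O(M)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:DLR}]
This is the local form of urban renewal \cite{Propp}. It suffices to check that one step preserves the DLR property, after shrinking the region by two lattice spacings.

Every edge lies on exactly one even face. Given the heights of the odd faces, each even face carries no dimer, one prescribed dimer of weight $a_i$, or two dimers in either of two positions. With $\Delta=a_1a_3+a_2a_4$, the total weights of these cases are $1$, $a_i$ and $\Delta$. After the step, the face carries two dimers, one dimer or none, with total new weights $1/\Delta$, $a_i/\Delta$ and $1$. The ratio is $1/\Delta$ in every case. So the old and new weights induce the same specification on the unchanged heights. Given those heights, \eqref{eq:rule} chooses the created pairs independently, with probabilities proportional to their new weights.
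\end{proof}

\section{Erosion and stability}\label{sec:stab}

Fix $\delta\le\min(\kappa/6,1/2)$, $R\ge1$ and an even integer $L$. The \emph{block} $(j,z)\in\ZZ\times\ZZ^2$ is the space-time set $[jL,(j+1)L)\times(Lz+[0,L)^2)$, and $j$ is its \emph{layer}. Distances between blocks are measured in the supremum norm on $\ZZ^3$. A \emph{path} is a sequence of blocks in consecutive layers, each at distance at most $R$ from the next.

A block is \emph{sharp} if \eqref{eq:sharp} holds with $k=jL$, for all its faces $x$ and all $\nu$. It is \emph{bad} if it is not sharp or contains an error.

A \emph{solution} is a sequence of profiles with $h_{k+1}=\Phi_kh_k+\xi_k$, where $\xi$ is a given function with $|\xi|\le\one_{\mathcal E}$. Solutions with the same $\xi$ obey the comparison \eqref{eq:mono}. A block $(j,z)$ is \emph{clean} for a solution $h$ if it is sharp and, on it and on its eight neighbors in the same layer, $\xi=0$ and $h_{jL}=g_{jL}$.

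\subsection{Erosion}
\begin{Lemma}\label{lem:trace}
Let $h,h'$ be solutions with the same $\xi$ during the $m$ layers between times $0$ and $mL$, and let $u=h'-h$. Suppose that every path through these layers that ends below $x$ has at most $\delta m$ blocks that are not clean for $h$. Then, for every $\nu$ and $D\ge3L$, there is a face $y$ with $|y-x|\le mL$, $u_0(y)\ge u_{mL}(x)$ and
\begin{equation}\label{eq:trace}
Du_0(y)-\nu\cdot y\ \ge\ Du_{mL}(x)-\nu\cdot x-(\varphi(\nu)+3\delta)mL .
\end{equation}
The same holds with $(u,\nu,\varphi(\nu))$ replaced by $(-u,-\nu,-\varphi(\nu))$. If in addition $|u_0|\le H\one_{B(x_0,r)}$, then
\begin{equation}\label{eq:erode}
u_{mL}(x)=0\qquad\text{as soon as}\qquad\kappa mL>2(r+3LH).
\end{equation}
\end{Lemma}

\begin{proof}
We go back one layer at a time. Let $i=u_{(j+1)L}(x)$. By \eqref{eq:mono}, some $y\in B(x,L)$ has $u_{jL}(y)\ge i$. With this choice, $Du-\nu\cdot y$ decreases by at most $L$.

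Suppose that the block is clean. If we had
\[
u_{jL}(y)\le i-1+\one_{\nu\cdot(y-x)\ge(\varphi(\nu)+\delta)L}\qquad\text{for all }y\in B(x,L),
\]
then \eqref{eq:mono} and \eqref{eq:sharp} would give $i\le i-1$. So some $y\in B(x,L)$ has either $u_{jL}(y)\ge i+1$, or $u_{jL}(y)\ge i$ and $\nu\cdot(y-x)<(\varphi(\nu)+\delta)L$. In both cases the decrease is at most $(\varphi(\nu)+\delta)L$, since $D\ge3L$ and $|\varphi|\le1$. Summing over the layers gives \eqref{eq:trace}. The mirror statement uses the second identity in \eqref{eq:sharp}.

Finally, suppose that $u_{mL}(x)\ge1$. By \eqref{eq:toom}, we can choose $\nu$ with $\nu\cdot(x-x_0)+\varphi(\nu)mL\le-\kappa mL$. Since $u_0(y)\ge1$, the face $y$ lies in $B(x_0,r)$. Then \eqref{eq:trace} with $D=3L$ gives $3LH+r\ge(\kappa-3\delta)mL$, which contradicts the condition in \eqref{eq:erode}. The case $u_{mL}(x)\le-1$ is symmetric.
\end{proof}

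To show that bad blocks are sparse, we need to know that the smooth phase forgets its past.

\begin{prop}\label{prop:forget}
Let $g$ and $g'$ be independent gas samples at an even time $k$, evolved with the same noise. Then $\PP(g_{k+T}(x)\ne g'_{k+T}(x))=O(T^{-\infty})$, uniformly in $k$ and $x$.
\end{prop}

\begin{proof}
Cover $B(x,T)$ by a bounded number of balls $A_1,\dots,A_N$ of radius $\kappa T/10$. Let $g^{(i)}$ be obtained from $g$ by switching the loops that surround a face of $A_1\cup\dots\cup A_i$. Each $g^{(i)}$ is a gas sample, $g^{(0)}=g$, and $g^{(N)}=g'$ on $B(x,T)$.

Use blocks of size $L\approx T^{1/4}$, starting at time $k$. The following hold with probability $1-O(T^{-\infty})$. First, all the switched loops have diameter at most $T^{1/4}$. So $g^{(i)}-g^{(i-1)}$ is supported in a ball of radius $\kappa T/5$ and is $O(T^{1/4})$. Second, by Theorem \ref{th:step}(c), all blocks that meet the space-time ball of radius $2RT$ around $(k,x)$, from time $k$ on, are sharp for the evolution of every $g^{(i)}$.

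By \eqref{eq:erode} with $m=\lfloor T/L\rfloor$, the evolutions of $g^{(i)}$ and $g^{(i-1)}$ agree on $B(x,L)$ at time $k+mL$. Hence they agree at $(k+T,x)$. Telescoping over $i$ finishes the proof.
\end{proof}

\subsection{Islands of bad blocks}
From now on $L$ is large in terms of $\delta$, $R$ and the weights, and $\epsilon\le\epsilon_0=L^{-50}$. Set
\[
\alpha_0=L^4,\qquad\alpha_{i+1}=\alpha_i^{3/2},\qquad\beta_i=\alpha_{i+1}/1000,\qquad\varrho_i=C_0L\alpha_i ,
\]
where $C_0$ is a large constant depending only on $\kappa$. Note that $\sum_i\varrho_i/\beta_i=O(1/L)$.

Let $E_0$ be the set of bad blocks. An \emph{island of rank $i$} is a non-empty subset of $E_i$ that has diameter at most $\alpha_i$ and is at distance more than $\beta_i$ from the rest of $E_i$. Removing all these islands from $E_i$ defines $E_{i+1}$. The \emph{halo} of an island of rank $i$ is its $\varrho_i$-neighborhood. Let $\mathcal D_i$ be the union of the halos of rank less than $i$, and let $\mathcal D=\bigcup_i\mathcal D_i$. A block is \emph{near} a set if it is at distance at most $1$ from it.

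\begin{prop}\label{prop:islands}
\begin{enumerate}[(i)]
\item Almost surely, every bad block belongs to an island. A given block belongs to $\mathcal D$ with probability at most $\delta$.
\item With probability $1-O(m^{-\infty})$, every path of $m$ blocks within distance $m^2$ of a given block has at most $\delta m$ blocks near $\mathcal D$.
\item Almost surely, every solution started from $g_s$ at a time $s$, with $\xi=\one_{\mathcal E}$ or $\xi=-\one_{\mathcal E}$, equals $g$ outside $\mathcal D$.
\end{enumerate}
\end{prop}

We first deduce the main theorem, and then prove the proposition. By (i) and (iii), every block of non-negative layer that is not near $\mathcal D$ is clean for $h^+$ and for $h^-$.

\begin{proof}[Proof of Theorem \ref{th:stab}]
It is enough to prove the statements with $3\delta$ in place of $\delta$. By \eqref{eq:mono}, a perturbed process lies between the solutions with $\xi=\pm\one_{\mathcal E}$ and the same initial profile.

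(i) The first bound follows from Proposition \ref{prop:islands}(i) and (iii). Going back one time step, the maximum of $h^+-h^-$ over a face and its neighbors is at least its previous value minus $2$. This difference vanishes at time $0$. So $h_k^+(x)-h_k^-(x)\ge r$ produces a path of at least $r/(2L)-2$ blocks inside $\mathcal D$. By Proposition \ref{prop:islands}(ii), this has probability $O(r^{-\infty})$.

(ii) Compare $h^\pm$ with the solutions that have the same $\xi$ and start from $g_0\pm\lfloor r\rfloor\one_{B(0,r)}$. By \eqref{eq:erode} and Proposition \ref{prop:islands}(ii), with probability $1-O(r^{-\infty})$ they coincide everywhere after $m=O(r)$ layers. They then coincide forever.

(iii) By (i) and the Borel--Cantelli lemma, almost surely $h_k^\pm(x)/k\to v(\rho)$ for every $x$, and $g_0(x)=\rho\cdot x+o(|x|)$. By Proposition \ref{prop:islands}(ii), for every $x$ the path hypothesis of Lemma \ref{lem:trace} holds for all large $m$.

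Let $h'$ be the solution with $\xi=\one_{\mathcal E}$ started from $h_0$, and let $u=h'-h^+$. Then $u_0(y)=p\cdot y+o(|y|)$. Take $p_0=1/(3L)$. If $p\ne0$, apply \eqref{eq:trace} with $\nu=p/|p|$ and $D=1/|p|$. The left-hand side is $o(m)$, so
\[
u_{mL}(x)\le|p|\,(\varphi(\nu)+3\delta)\,mL+o(m).
\]
If $p=0$, then \eqref{eq:trace} gives $u_{mL}(x)\le4mL/D+o(m)$ for every $D\ge3L$, and we let $D\to\infty$. Intermediate times cause a bounded error, by \eqref{eq:rule}. This is the upper bound. The lower bound uses $h^-$ and the mirror statement.

(iv) By Proposition \ref{prop:islands}(iii), every $h^{[s]}$ equals $g$ outside $\mathcal D$. Suppose that $h^{[s]}$ and $h^{[s']}$, with $s'<s$, differ at $(k,x)$. By locality, the disagreement can be followed back to time $s$ with jumps of length at most $R$. This gives a path of at least $(k-s)/L-2$ blocks inside $\mathcal D$. The existence of such a path has probability $O((k-s)^{-\infty})$, and this event does not depend on $s'$. The convergence and its rate follow. The bounds in (i) hold for all the $h^{[s]}$, by the same proof, and pass to the limit.

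Finally, $h_k^{[k-T]}(x)$ depends only on the noise and on $g_{k-T}$ within distance $RT$ of $(k,x)$. By Proposition \ref{prop:forget}, up to an event of probability $O(T^{-\infty})$, we may replace $g_{k-T}$ there by the evolution of a fresh independent gas sample started about $T$ steps earlier. Do this at two sites at distance $r$, with $T=r/(20R)$. The resulting variables are independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:islands}]
(i) Let $e_i$ be the supremum, over all blocks, of the probability of belonging to $E_i$. By Theorem \ref{th:step}(c), $e_0\le O(L^{-\infty})+CL^3\epsilon_0\le\alpha_0^{-10}$.

If a block belongs to $E_{i+1}$, some other block of $E_i$ is at distance between $\alpha_i/2$ and $\alpha_i/2+\beta_i$ from it. Otherwise the blocks of $E_i$ within distance $\alpha_i/2$ would form an island. Membership in $E_i$ is determined by $g$ and the noise within distance $\alpha_i/400$. Around each of the two blocks, replace $g$ by the evolution of an independent gas sample started about $\alpha_i/100$ layers earlier. By Proposition \ref{prop:forget}, this changes nothing except with probability $O(\alpha_i^{-\infty})$, with constants independent of $L$. The two modified events are independent. Hence
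\[
e_{i+1}\le C\alpha_{i+1}^3\big(e_i^2+O(\alpha_i^{-\infty})\big).
\]
For large $L$, induction gives $e_i\le\alpha_i^{-10}$ for all $i$. The recursion improves a bound $O(\alpha_i^{-K})$ to $O(\alpha_i^{-(4K/3-3)})$, so in fact $e_i=O(\alpha_i^{-\infty})$. In particular, every bad block is eventually removed. The probability of lying in $\mathcal D$ is at most $C\sum_i\varrho_i^3e_i\le\delta$.

(ii) We first note a deterministic fact:
\begin{equation}\label{eq:sparse}
\text{a path of $m\ge\alpha_i$ blocks has at most $\delta m$ blocks near $\mathcal D_i$.}
\end{equation}
Indeed, a path spends at most $3\varrho_l$ layers near a given halo of rank $l$. It needs at least $\beta_l/(2R)$ layers to reach another halo of that rank. The number of its blocks near $\mathcal D_i$ is therefore at most
\[
\sum_{l<i}3\varrho_l\,(1+2Rm/\beta_l)\le CRm/L\le\delta m .
\]
Now choose $i$ with $\alpha_i\le m<\alpha_{i+1}$. The probability that a halo of rank at least $i$ comes within distance $m^2+1$ of the given block is at most $C\sum_{l\ge i}(m^2+\varrho_l)^3e_l=O(m^{-\infty})$.

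(iii) Let $h^{(i)}$ be the solution that starts from $g_s$ at time $s$, equals $g$ before that time, and uses only the errors lying in islands of rank less than $i$. We show by induction that $h^{(i)}=g$ outside $\mathcal D_i$. This is clear for $i=0$.

Let $I$ be an island of rank $i$, and let $h'$ be the solution that also uses the errors in $I$. The difference $u=h'-h^{(i)}$ vanishes before the first layer of $I$. At the end of the last layer of $I$, it is bounded by $L(\alpha_i+1)$ and supported in a ball of radius $O(L\alpha_i)$. From then on, the two solutions have the same $\xi$.

Within distance $\beta_i$ of $I$, every bad block outside $I$ has rank less than $i$. So, in that region and after the last layer of $I$, blocks that are not near $\mathcal D_i$ are clean for $h^{(i)}$. Apply \eqref{eq:erode} with $m=C_1L\alpha_i$, where $C_1$ is large in terms of $\kappa$. The path hypothesis holds by \eqref{eq:sparse}, and the paths involved stay in the region because $Rm\ll\beta_i$. Thus $u$ vanishes after $m$ layers. If $C_0$ is large enough, $u$ is supported in the halo of $I$.

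Distinct halos of rank $i$ are at distance at least $\beta_i/2$. Since the rule is local, their effects superpose. This proves the claim for $i+1$. Each value of the full solution depends on finitely many errors, so it equals the corresponding value of $h^{(i)}$ for large $i$.
\end{proof}

\end{document}
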